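# Dirac operators on Lipschitz domains with variable critical boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Holzmann and Mas proved self-adjointness of a family of Dirac operators on $C^2$ domains in $\mathbb R^3$, for a Hölder continuous boundary coefficient $\vartheta$ that avoids the critical values $\pm1$. We remove the non-criticality assumption. On every Lipschitz domain with compact boundary and for every Lipschitz $\vartheta$, the operator is essentially self-adjoint. This fails for every Hölder exponent below $1$. For $C^1$ data we determine the essential spectrum exactly. Even on a ball it can be a half-line or all of $\mathbb R$. In the non-critical case we prove self-adjointness and Schatten estimates of all orders for Lipschitz domains and measurable coefficients.

## 1. Introduction

### The operators

Let $\Omega\subset\mathbb R^3$ be open, bounded or not, with nonempty compact Lipschitz boundary $\Sigma$ and outer unit normal $\nu$. Let $m>0$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Put
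$$D=-i\sigma\cdot\nabla,\qquad n=-i\sigma\cdot\nu ,$$
so that $D^2=-\Delta$ and $n^*=n^{-1}=-n$. The Dirac expression $H=-i\alpha\cdot\nabla+m\beta$ acts on pairs of $\mathbb C^2$-valued functions by
$$H(u,v)=(Dv+mu,\;Du-mv).$$
Inner products are linear in the first entry. Unmarked norms and inner products are those of $L^2(\Omega)$. The subscript $\Sigma$ refers to $L^2(\Sigma)$.

Let $G=\{u\in L^2(\Omega;\mathbb C^2):Du\in L^2\}$, with $\|u\|_G^2=\|u\|^2+\|Du\|^2$, and put
$$\Gamma(v,u)=(Dv,u)-(v,Du).$$
Let $X$ be the space of $v\in G$ that have an $L^2$ trace. This means that there is $\gamma v\in L^2(\Sigma;\mathbb C^2)$ with
$$\Gamma(v,\psi)=(n\gamma v,\psi)_\Sigma\qquad\text{for all }\psi\in H^1(\Omega;\mathbb C^2).\tag{1}$$
It is a Hilbert space with $\|v\|_X^2=\|v\|_G^2+\|\gamma v\|_\Sigma^2$. We often omit $\gamma$. Formula (5) below and [BHSS, Lemmas 4.1, 4.2] show that $X=G\cap H^{1/2}(\Omega)$, but we will not need this.

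For real $a,b\in L^\infty(\Sigma)$ with $a^2+b^2>0$ a.e., let $A=A_{a,b}$ be $H$ on
$$\operatorname{dom}A=\{(u,v)\in X^2:\ a\,\gamma u=b\,n\gamma v\}.$$
The MIT bag operator is $T=A_{1,1}$.

Let $P_+=\frac12(1+i\beta\,\alpha\cdot\nu)$. The boundary condition $\vartheta P_+f=P_+\beta f$ of [BHM] is the case
$$(a,b)=(\vartheta-1,\vartheta+1).$$
Their condition $P_+f=\omega P_+\beta f$ is the case $(a,b)=(1-\omega,1+\omega)$. The *critical points* are the zeros of $ab$.

### Known results

Behrndt, Holzmann and Mas [BHM] proved self-adjointness, with domain in $H^1$, when $\Sigma$ is $C^2$, $\vartheta$ is Hölder of order greater than $1/2$, and $|\vartheta|\ne1$ everywhere. They obtained Schatten estimates for $l$-th resolvent powers when $\Sigma$ is also $C^l$, and wave operators when it is $C^3$. They left open the case where $|\vartheta|=1$ somewhere, and expected that essential spectrum may then arise on bounded domains.

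The best related results known to me are the following.

* For *constant non-critical* coefficients, self-adjointness holds on Lipschitz domains with domain in $H^{1/2}$ [Be; BHSS, Cor. 5.8; BKMP]. On bounded convex domains the operator domain lies in $H^1$ [P, DP].
* The *constant critical* conditions $\vartheta\equiv\pm1$ were treated by Holzmann [H]. There $\pm m$ is an eigenvalue of infinite multiplicity.
* For smooth data, failure of ellipticity at one point destroys $H^1$ regularity [GUV]. For sufficiently smooth boundaries, essential self-adjointness without ellipticity can be deduced from the classical "weak equals strong" theorems [LP, R]. These need regularity of $\nu$ and do not cover Lipschitz domains.
* For a different, non-confining model, constant critical $\delta$-shell interactions can produce bounded intervals of essential spectrum [BP, BBHP].

### New results

Lipschitz functions on $\Sigma$ are always extended to bounded real Lipschitz functions on $\mathbb R^3$.

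**Theorem 1.** Let $a,b$ be Lipschitz with no common zero on $\Sigma$.

(i) $A$ is essentially self-adjoint, and
$$\operatorname{dom}\overline A=\{(u,v)\in G^2:\ (au,bv)\in\operatorname{dom}T\}.\tag{2}$$
If $\operatorname{dom}T\subset H^1$, as holds for $C^2$ domains and for bounded convex domains, then $\operatorname{dom}A\cap H^1$ is a core.

(ii) The following are equivalent:

* (a) $ab$ has no zero on $\Sigma$;
* (b) $A$ is self-adjoint;
* (c) restriction from $\operatorname{dom}\overline A$, with the graph norm, to $L^2(\Omega\cap B)$ is compact for every ball $B$.

In particular, for bounded $\Omega$, the operator $\overline A$ has essential spectrum if and only if there is a critical point.

**Theorem 2.** For every $s\in(0,1)$ there are a bounded $C^\infty$ domain and a real $\vartheta\in C^{0,s}(\Sigma)$ such that $A_{\vartheta-1,\vartheta+1}$ has deficiency indices $(\infty,\infty)$.

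To describe the essential spectrum, put
$$Z_a=\{x\in\Sigma:a(x)=0\},\qquad \Sigma_\pm=\{x\in\Sigma:\pm a(x)b(x)>0\}.$$
Let $S_a$ be the union of those of the following sets whose condition holds:
$$\{0\}\ \text{ if }Z_a\ne\emptyset,\qquad [0,\infty)\ \text{ if }Z_a\cap\overline{\Sigma_+}\neq\emptyset,\qquad(-\infty,0]\ \text{ if }Z_a\cap\overline{\Sigma_-}\ne\emptyset .$$
Define $Z_b$ and $S_b$ in the same way. Let $I_\Omega=\emptyset$ if $\Omega$ is bounded, and $I_\Omega=\mathbb R\setminus(-m,m)$ otherwise.

**Theorem 3.** If $\Sigma,a,b$ are $C^1$ and $a,b$ have no common zero, then
$$\operatorname{spec}_{\rm ess}\overline A=I_\Omega\cup(m+S_a)\cup(-m-S_b).$$
The inclusion "$\subset$" also holds for Lipschitz $\Sigma,a,b$.

For example, suppose that $\Omega$ is bounded, $\Sigma$ is connected, and $\vartheta>-1$. Then the answer depends only on the range of $\vartheta$:

| Range of $\vartheta$ | Essential spectrum |
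|---|---|
| does not contain $1$ | $\emptyset$ |
| $\{1\}$ | $\{m\}$ |
| $\min\vartheta=1<\max\vartheta$ | $[m,\infty)$ |
| $\min\vartheta<1=\max\vartheta$ | $(-\infty,m]$ |
| $\min\vartheta<1<\max\vartheta$ | $\mathbb R$ |

To my knowledge the last three cases are new even for a ball and polynomial $\vartheta$.

**Theorem 4.** Let $\Sigma$ be Lipschitz. Suppose that $t=a/b$ satisfies $t,1/t\in L^\infty(\Sigma)$ and has a.e. constant sign on each component of $\Sigma$. This includes every continuous $\vartheta$ that avoids $\pm1$.

(i) $A$ is self-adjoint.

(ii) For every $l\in\mathbb N$ and $\lambda\notin\mathbb R$, the singular values satisfy
$$s_k\big((A-\lambda)^{-l}-(T-\lambda)^{-l}\big)=O(k^{-l/2}).$$
Moreover $\operatorname{spec}_{\rm ess}A=I_\Omega$, and the wave operators for the pair $A,T$ exist and are complete.

Under the hypotheses of [BHM], their operator is a self-adjoint restriction of the symmetric operator $A$, so the two coincide.

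### Tools from the literature

We use three results on Lipschitz domains.

**(F1)** [CMM, V] For $\phi\in L^2(\Sigma)$, the gradient of the harmonic single layer potential of $\phi$ has nontangential limits a.e. Its nontangential maximal function lies in $L^2(\Sigma)$.

In the next two, $\Omega$ is a bounded Lipschitz domain with connected boundary.

**(F2)** [Da] The harmonic extension $h$ of $\phi$ satisfies $\|h\|\le C\|\phi\|_\Sigma$.

**(F3)** [KLS, Thm. 5.1; S, Thm. 1.1] Let $\Lambda$ be the Dirichlet-to-Neumann map of the Laplacian. For Lipschitz $t$ and $\phi$,
$$\|\Lambda(t\phi)-t\Lambda\phi\|_\Sigma\le C\|t\|_{C^{0,1}}\|\phi\|_\Sigma .$$

## 2. Traces

For a bounded real Lipschitz function $\chi$, we have $D(\chi u)=\chi Du+c_\chi u$, where $c_\chi=-i\sigma\cdot\nabla\chi$ is skew-Hermitian. Hence
$$\Gamma(\chi v,u)=\Gamma(v,\chi u),\tag{3}$$
and $\chi$ acts boundedly on $G$ and on $X$, with $\gamma(\chi v)=\chi\gamma v$. For $f=(u,v)$ and $f'=(u',v')$ in $G^2$,
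$$(Hf,f')-(f,Hf')=\Gamma(v,u')+\Gamma(u,v'),\qquad \operatorname{Im}(Hf,f)=\operatorname{Im}\Gamma(v,u).\tag{4}$$

A tilde denotes extension by zero. For $v\in X$, equation (1) says that $D\tilde v=\widetilde{Dv}-nv\,dS$, where $dS$ is surface measure on $\Sigma$. If $v$ has bounded support, then
$$\tilde v=E*\widetilde{Dv}-E*(nv\,dS),\qquad E(x)=\frac{i\sigma\cdot x}{4\pi|x|^3}.\tag{5}$$

**Lemma 5.** Restrictions of $C_c^\infty(\mathbb R^3)$ functions are dense in $G$ and in $X$. Hence (1) holds for all $v,\psi\in X$.

*Proof.* It suffices to approximate by $H^1$ functions. Elements of $G$ that vanish near $\Sigma$ lie in $H_0^1$. By a partition of unity we may therefore assume that $v$ is supported in a small ball, near which $\Omega$ is the region above a Lipschitz graph.

For small $\delta>0$, the translate $v^\delta=\tilde v(\cdot+\delta e_3)|_\Omega$ lies in $H^1$ by interior regularity, and $v^\delta\to v$ in $G$.

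Suppose that $v\in X$. The first term in (5) lies in $H^1_{\rm loc}(\mathbb R^3)$, so the traces of its translates converge in $L^2$. The same holds on the graph for the second term, by (F1) and dominated convergence. Thus $v^\delta$ is Cauchy in $X$, and its limit is $v$. ∎

The boundary condition says that $(\gamma u,n\gamma v)=(b\phi,a\phi)$ pointwise for some spinor $\phi$. By Lemma 5, the boundary form in (4) equals $(nv,u')_\Sigma-(u,nv')_\Sigma$ on $X^2$. Therefore $A$ is symmetric.

The unitary map $J(u,v)=(v,-u)$ satisfies
$$JA_{a,b}J^{-1}=-A_{b,a}.\tag{6}$$
This lets us exchange $a$ and $b$.

**Lemma 6.** Let $\mathcal F$ be the unitary Fourier transform. For $v\in X$ and $R\ge1$,
$$\int_{|\xi|>R}|\mathcal F\tilde v|^2\le C\big(R^{-2}\|Dv\|^2+R^{-1}\|v\|_\Sigma^2\big).$$
In particular, $X\to L^2(\Omega\cap B)$ is compact for every ball $B$.

*Proof.* The trace inequality $\|\psi\|_\Sigma^2\le C\|\psi\|_{L^2(\mathbb R^3)}\|\psi\|_{H^1(\mathbb R^3)}$ gives by duality
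$$\int_{|\xi|\le R}|\mathcal F(\phi\,dS)|^2\le CR\|\phi\|_\Sigma^2.$$
Now use $|\xi||\mathcal F\tilde v|\le|\mathcal F\widetilde{Dv}|+|\mathcal F(nv\,dS)|$ and sum over dyadic shells. Compactness follows because $1_B\mathcal F^{-1}1_{\{|\xi|\le R\}}$ is Hilbert–Schmidt. ∎

## 3. Proof of Theorem 4(i)

We use a quadratic form of the type introduced for planar MIT operators in [ABLO].

First suppose that $t>0$. Given $(g_1,g_2)\in L^2$, the Riesz representation theorem gives $u\in X$ such that
$$(Du,D\psi)+m^2(u,\psi)+m(tu,\psi)_\Sigma=m(g_1,\psi)+(g_2,D\psi)\qquad(\psi\in X).$$
Put $v=(Du-g_2)/m$. Testing with $C_c^\infty(\Omega)$ gives $Dv=g_1-mu$. The equation then reads $\Gamma(v,\psi)=(tu,\psi)_\Sigma$, so $v\in X$ and $nv=tu$ on $\Sigma$. Thus $A$ is symmetric and surjective, hence self-adjoint.

The case $t<0$ follows from $\beta A_{t,1}\beta=-A_{-t,1}+2m\beta$.

In general, choose a real $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near the components of $\Sigma$ where $t>0$, and to $0$ near the others. Let $f\in\operatorname{dom}A^*$. Then $f\in G^2$, and (3), (4) give
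$$\chi f\in\operatorname{dom}A_{|t|,1}^*,\qquad (1-\chi)f\in\operatorname{dom}A_{-|t|,1}^*.$$
By the two cases already treated, both functions belong to $\operatorname{dom}A$. Hence $A=A^*$. ∎

In this setting $\int_\Sigma|t||u|^2=\Gamma(v,(2\chi-1)u)$ for $f=(u,v)\in\operatorname{dom}A$. Therefore
$$\|f\|_\Sigma^2\le C\|f\|\,(\|Af\|+\|f\|).\tag{7}$$
In particular, $T$ is self-adjoint and its domain is compactly embedded in $L^2$ on bounded sets.

## 4. Essential self-adjointness

Let $t$ be a bounded real Lipschitz function on $\mathbb R^3$. Call $(u,v)$ a **$t$-pair** if it has bounded support and
$$u\in G,\qquad v\in X,\qquad tu\in X,\qquad n\gamma v=\gamma(tu).$$
Formally $\Gamma(v,u)=\int_\Sigma t|u|^2$. But $u$ need not have an $L^2$ trace, and the main task is to show that $\Gamma(v,u)$ is nevertheless real.

**Lemma 7.** Let $\Omega$ be a bounded Lipschitz domain with connected boundary. If $p\in X$ and $\Delta p=p$, then
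$$|\operatorname{Im}(c_tDp,p)|\le C\|p\|_\Sigma^2,$$
where $C$ depends only on $\Omega$ and $t$.

*Proof.* The space $H_0^1$ is closed in $G$, and $\Delta p=p$ means that $p$ is $G$-orthogonal to it. Approximate $p$ in $X$ by smooth functions, and project these $G$-orthogonally onto $(H_0^1)^\perp$. The projection preserves traces and convergence in $G$. So we may assume that $p\in H^1$ and that $\phi=\gamma p$ is Lipschitz.

Let $\mathbf s$ be the real vector field with components $\langle\sigma_jp,p\rangle$. It belongs to $W^{1,1}(\Omega)$. The Pauli relations give
$$-c_tDp=\nabla t\cdot\nabla p+i\sigma\cdot(\nabla t\times\nabla)p,$$
and hence
$$-\operatorname{Im}(c_tDp,p)=\operatorname{Im}(\nabla t\cdot\nabla p,p)+\frac12\int_\Omega\nabla t\cdot\operatorname{curl}\mathbf s .$$
For smooth $t$, the last integral equals $\int_\Sigma\nabla t\cdot(\nu\times\mathbf s)$, so its modulus is at most $C\|\nabla t\|_\infty\|\phi\|_\Sigma^2$. This bound passes to Lipschitz $t$ by mollification.

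Let $h$ and $h'$ be the harmonic extensions of $\phi$ and $t\phi$. Since $tp-h'$ and $p-h$ lie in $H_0^1$,
$$\begin{aligned}
\operatorname{Im}(\nabla t\cdot\nabla p,p)&=\operatorname{Im}\big[(\nabla p,\nabla(tp))+(p,tp)\big]\\
&=\operatorname{Im}\big[(\nabla p,\nabla h')+(p,h')\big]\\
&=\operatorname{Im}(\nabla h,\nabla h')+\operatorname{Im}(p,h').
\end{aligned}$$
We have $2i\operatorname{Im}(\nabla h,\nabla h')=(t\Lambda\phi-\Lambda(t\phi),\phi)_\Sigma$, which is $O(\|\phi\|_\Sigma^2)$ by (F3).

Testing $\Delta p=p$ with $p-h$ gives $\|\nabla(p-h)\|^2+\|p\|^2=(p,h)$, so $\|p\|\le\|h\|$. Thus $|(p,h')|\le C\|\phi\|_\Sigma^2$ by (F2). ∎

The next argument is in the spirit of Nelson's commutator theorem.

**Proposition 8.** If $(u,v)$ is a $t$-pair supported in a sufficiently small ball centred on $\Sigma$, then $\Gamma(v,u)\in\mathbb R$.

*Proof.* Intersecting $\Omega$ with a coordinate cylinder that contains the closed ball, we may assume that $\Omega$ is as in Lemma 7.

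For $\varepsilon>0$, let $u_\varepsilon$ minimize $\|u-\psi\|_G^2+\varepsilon\|\psi\|_\Sigma^2$ over $\psi\in X$. Since $X$ is dense in $G$, the minimum tends to $0$ with $\varepsilon$. Thus
$$u_\varepsilon\to u\ \text{ in }G,\qquad\varepsilon\|u_\varepsilon\|_\Sigma^2\to0.\tag{8}$$
With $q=(u-u_\varepsilon)/\varepsilon$, the Euler equation is
$$(q,\psi)+(Dq,D\psi)=(u_\varepsilon,\psi)_\Sigma\qquad(\psi\in X).$$
Put $p=-Dq$. Testing with $C_c^\infty(\Omega)$ gives $Dp=q$, hence $\Delta p=p$. The Euler equation now reads $\Gamma(p,\psi)=(u_\varepsilon,\psi)_\Sigma$. So $p\in X$ and $n\gamma p=\gamma u_\varepsilon$.

Since $tu\in X$, we also have $tq\in X$. Lemma 5 gives
$$\Gamma(v,u_\varepsilon)=(\gamma(tu),u_\varepsilon)_\Sigma=(tu_\varepsilon,u_\varepsilon)_\Sigma+\varepsilon\,\overline{\Gamma(p,tq)}.$$
By definition of $\Gamma$,
$$\Gamma(p,tq)=(q,tq)+(p,tp)-(p,c_tDp).$$
Lemma 7 therefore yields
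$$|\operatorname{Im}\Gamma(v,u_\varepsilon)|\le C\varepsilon\|p\|_\Sigma^2=C\varepsilon\|u_\varepsilon\|_\Sigma^2.$$
Let $\varepsilon\to0$ and use (8). ∎

**Proof of Theorem 1(i).** Let $\mathcal M$ be the right side of (2). Multiplying $(au,bv)$ by $\chi/b$ gives the following localization property.

> **(L)** Let $f\in\mathcal M$, and let $\chi$ be a real smooth cutoff supported in a closed ball on which $b\neq0$. If $t=a/b$ on that ball, then $\chi f$ is a $t$-pair.

Likewise, $J\chi f$ is a $(b/a)$-pair if $a\ne0$ on the ball.

Take a finite smooth partition $\sum\chi_j^2=1$ such that $\chi_0$ vanishes near $\Sigma$, and every other $\chi_j$ is supported in a small ball of one of these two kinds. For $(u,v)\in\mathcal M$, equation (3) and Proposition 8 give
$$\Gamma(v,u)=\sum_{j\ge1}\Gamma(\chi_jv,\chi_ju)\in\mathbb R.$$
By (4), $H|_{\mathcal M}$ is symmetric.

Let $A_0$ be the restriction of $A$ to
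$$C_c^\infty(\Omega;\mathbb C^4)+\{(bu',av'):(u',v')\in\operatorname{dom}T\}.$$
This rescaling of components is a variable, non-invertible version of the congruence in [DP]. Let $f=(u,v)\in\operatorname{dom}A_0^*$. Then $f\in G^2$ and $A_0^*f=Hf$. For all $(u',v')\in\operatorname{dom}T$,
$$0=\Gamma(v,bu')+\Gamma(u,av')=\Gamma(bv,u')+\Gamma(au,v').$$
Hence $(au,bv)\in\operatorname{dom}T^*=\operatorname{dom}T$.

So $A_0^*\subset H|_{\mathcal M}$ is symmetric, and $\overline{A_0}=A_0^*$ is self-adjoint. Its symmetric extensions $\overline A$ and $H|_{\mathcal M}$ must equal it. Finally, if $\operatorname{dom}T\subset H^1$, then $\operatorname{dom}A_0\subset H^1$. ∎

## 5. Critical points destroy compactness

**Lemma 9.** Let $(u,v)$ be a $t$-pair, let $x_0\in\Sigma$ and $r>0$, and assume $|t(x_0)|\le r$. Write $B_R=B(x_0,R)$ and put
$$M=\sup_{R\ge r}R^{-1/2}\|v\|_{L^2(\Sigma\cap B_R)}<\infty .$$
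Then, with $C$ depending only on $\Omega$ and $t$,
$$\|v\|_{L^2(\Omega\cap B_R)}\le CR(\|Dv\|+M)\qquad(R\ge r),\tag{9}$$
$$M^2\le C\|u\|_G(\|Dv\|+M).\tag{10}$$

*Proof.* We use (5), and the fact that the area of $\Sigma$ inside any ball of radius $R$ is at most $CR^2$.

The first term of (5) has $L^6(\mathbb R^3)$ norm at most $C\|Dv\|$. So its $L^2(B_R)$ norm is at most $CR\|Dv\|$.

Split the second term at $|y-x_0|=2R$. For $x\in B_R$, the Cauchy–Schwarz inequality gives
$$\Big(\int_{\Sigma\cap B_{2R}}\frac{|v(y)|}{|x-y|^2}\,dS\Big)^2\le CR^{1/2}\int_{\Sigma\cap B_{2R}}\frac{|v(y)|^2}{|x-y|^{5/2}}\,dS.$$
Its integral over $B_R$ is at most $CR^2M^2$. The remaining part is bounded on $B_R$ by
$$C\sum_{j\ge1}(2^jR)^{-2}\,(2^jR)\,M(2^jR)^{1/2}\le CMR^{-1/2}.$$
This proves (9).

Choose $0\le\chi\le1$ supported in $B_{2R}$, equal to $1$ on $B_R$, with $|\nabla\chi|\le C/R$. Since $|t(x_0)|\le R$, we have $|\chi t|\le C\min(R,1)$ and $|\nabla(\chi t)|\le C$. Therefore
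$$\|v\|^2_{L^2(\Sigma\cap B_R)}\le\Gamma(v,\chi tu)\le C\big(R\|Dv\|+\|v\|_{L^2(\Omega\cap B_{2R})}\big)\|u\|_G .$$
Together with (9), this gives (10). ∎

We also need solutions of $Dh=0$ that concentrate at a given $x_0\in\Sigma$. For $r_k\to0$, the exterior cone condition gives points $y_k\notin\overline\Omega$ with $|y_k-x_0|=r_k$ and
$$|x-y_k|\ge c\,(r_k+|x-x_0|)\qquad(x\in\overline\Omega).$$
Fix a unit spinor $e$ and put
$$h_k=r_k^{1/2}E(\cdot-y_k)e.\tag{11}$$
Then $h_k\in H^1(\Omega)$, $Dh_k=0$, and $0<c\le\|h_k\|\le C$. Moreover $h_k\to0$ in $L^2$ outside every neighbourhood of $x_0$, so $h_k\rightharpoonup0$.

**Proof of Theorem 1(ii).** Theorem 4(i) gives (a)⇒(b). The closed graph theorem and Lemma 6 give (b)⇒(c).

Suppose that (c) holds and (a) fails. By (6) we may assume that $a(x_0)=0$ for some $x_0\in\Sigma$. By (c), the functions $f_k=(\overline A-i)^{-1}(h_k,0)$ tend to $0$ in $L^2$ on bounded sets.

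Choose $\chi$ and $t$ as in (L), with $\chi=1$ near $x_0$, and put $(u_k,v_k)=\chi f_k$. The equation for $f_k$ gives
$$\|u_k\|_G\to0,\qquad\|Dv_k-h_k\|\to0.$$
By (10) with $r=r_k$, the corresponding numbers $M_k$ tend to $0$. But then a dyadic decomposition of $\Sigma$ around $x_0$ gives
$$\|h_k\|^2+o(1)=|\Gamma(v_k,h_k)|=|(nv_k,h_k)_\Sigma|\le C\sum_{j\ge0}M_k(2^jr_k)^{1/2}\frac{r_k^{1/2}}{2^jr_k}\le CM_k\to0.$$
This contradicts $\|h_k\|\ge c$. ∎

## 6. Proof of Theorem 3

### The upper bound

Here $\Sigma,a,b$ need only be Lipschitz. Suppose that $\lambda\in\operatorname{spec}_{\rm ess}\overline A$ lies outside the asserted set. Choose $f_k\in\operatorname{dom}A$ with
$$\|f_k\|=1,\qquad f_k\rightharpoonup0,\qquad(A-\lambda)f_k\to0.$$
The sequence $\operatorname{diag}(a,b)f_k$ is bounded in $\operatorname{dom}T$, so it tends to $0$ in $L^2$ on bounded sets. Together with interior regularity, this shows two things:

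* $f_k\to0$ in $L^2$ on compact subsets of $\overline\Omega\setminus(Z_a\cup Z_b)$;
* the second component of $f_k$ tends to $0$ in $L^2$ near $Z_a$.

Suppose that $Z_a\neq\emptyset$, and put $\mu=\lambda-m$. Since $\mu\notin S_a$, we have $\mu\ne0$, and $\mu ab\le0$ on $\Sigma$ near $Z_a$.

Take a cutoff $\chi$ equal to $1$ near $Z_a$ and supported in a sufficiently small neighbourhood of $Z_a$. Put $(u_k,v_k)=\chi f_k$. Then $v_k\to0$, $Dv_k-\mu u_k\to0$, and $Du_k$ is bounded. Hence
$$0\ge\mu\int_\Sigma\frac ab|u_k|^2=\mu\,\Gamma(v_k,u_k)=\mu^2\|u_k\|^2+o(1).$$
So $f_k\to0$ near $Z_a$. By (6), the same holds near $Z_b$.

Thus $f_k\to0$ in $L^2$ on all bounded sets. This is impossible if $\Omega$ is bounded. If $\Omega$ is unbounded, cutting $f_k$ off near $\Sigma$ gives a Weyl sequence for the free Dirac operator on $\mathbb R^3$. Then $|\lambda|\ge m$, contrary to $\lambda\notin I_\Omega$.

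### The lower bound

Translating compactly supported free Weyl sequences to infinity gives $I_\Omega\subset\operatorname{spec}_{\rm ess}\overline A$. By (6), it remains to treat $m+S_a$.

Suppose first that $x_0\in Z_a$ lies in neither $\overline{\Sigma_+}$ nor $\overline{\Sigma_-}$. Then $a=0$ on $\Sigma$ near $x_0$. With $h_k$ from (11) and a cutoff $\chi$ near $x_0$, the functions $(\chi h_k,0)\in\operatorname{dom}A$ form a singular sequence for $m$.

Now let $x_0\in Z_a\cap\overline{\Sigma_\kappa}$ with $\kappa=\pm1$. We show that $m+\mu\in\operatorname{spec}\overline A$ whenever $\kappa\mu>0$. This suffices, because the closure of an open interval in the spectrum lies in the essential spectrum. Suppose instead that $m+\mu$ is in the resolvent set, and put $K=\|(\overline A-m-\mu)^{-1}\|$.

**Step 1: scales.** Rotations act unitarily on spinors. So we may assume that $x_0=0$ and that locally $\Omega=\{x_3>\varphi(x_1,x_2)\}$, with $\varphi\in C^1$ and $\nabla\varphi(0)=0$. Extend $a,b$ independently of $x_3$ near $0$. Take $\chi,t$ as in (L), with $0\le\chi\le1$ and $\chi=1$ near $0$.

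* If $\nabla t(0)\ne0$, rotate about the $x_3$-axis so that $\nabla t(0)=ce_1$ with $c\neq0$. Take $p_k=0$ and any $r_k\downarrow0$, and put $\tau(y)=cy_1$.
* If $\nabla t(0)=0$, take $p_k\in\Sigma_\kappa$ with $p_k\to0$. Put $r_k=|t(p_k)|$ and $\tau(y)=\kappa$.

In both cases $|t(p_k)|\le r_k$, and
$$\tau_k(y):=r_k^{-1}t(p_k+r_ky)\to\tau(y)\quad\text{in }C^1_{\rm loc}.$$
On bounded sets, the boundaries of $\Omega_k=(\Omega-p_k)/r_k$ are graphs that converge in $C^1$ to the boundary of $\mathbb R^3_+=\{y_3>0\}$. In particular, their matrices $n_k$ converge locally uniformly to $i\sigma_3$.

**Step 2: solutions in the half-space.** A hat denotes the Fourier transform in $(y_1,y_2)$. For $\xi=|\xi|(\cos\theta,\sin\theta)$ with $|\theta|<\pi$, put
$$e(\xi)=2^{-1/2}\big(e^{-i\theta/2},-ie^{i\theta/2}\big).$$
This unit vector spans the kernel of $\sigma_1\xi_1+\sigma_2\xi_2+i|\xi|\sigma_3$, and $\langle\partial_\theta e,e\rangle=0$.

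Solving the ordinary differential equation in $y_3$ shows that the $L^2(\mathbb R^3_+)$ solutions of $DU=0$ are exactly the functions $U=\mathcal E\psi$, where
$$\widehat{\mathcal E\psi}(\xi,y_3)=\sqrt{2|\xi|}\,\psi(\xi)\,e^{-|\xi|y_3}e(\xi),\qquad\psi\in L^2(\mathbb R^2).$$
The map $\mathcal E$ is an isometry.

Fix $\phi\in C_c^\infty(\{\xi_2>0\})$. The same formula defines $h=\mathcal E\phi$ as a smooth solution of $Dh=0$ on all of $\mathbb R^3$. It decays rapidly, with all derivatives, in $\overline{\mathbb R^3_+}$. Put
$$h^\sharp=-i\sigma_3h,\qquad g=1_{\mathbb R^3_+}h.$$

**Step 3: passing to the limit.** Let $g_k=r_k^{-3/2}g((\cdot-p_k)/r_k)|_\Omega$, and put
$$(u_k,v_k)=\chi(\overline A-m-\mu)^{-1}(g_k,0).$$
These are $t$-pairs, bounded in $G^2$. On $\Omega_k$ define
$$U_k(y)=r_k^{3/2}u_k(p_k+r_ky),\qquad V_k(y)=r_k^{1/2}v_k(p_k+r_ky).$$
Then
$$\|U_k\|_{L^2(\Omega_k)}\le K\|\phi\|_2,\qquad\|DU_k\|_{L^2(\Omega_k)}\to0,\qquad n_k\gamma V_k=\gamma(\tau_kU_k).$$
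On each bounded set, $DV_k=\mu U_k+g$ for large $k$.

Apply Lemma 9 at $p_k$ with $r=r_k$. By (10), the numbers $M_k$ are bounded. After rescaling, we get for $R\ge1$
$$\|V_k\|_{L^2(\Omega_k\cap B(0,R))}\le CR,\qquad\|V_k\|_{L^2(\partial\Omega_k\cap B(0,R))}\le CR^{1/2}.\tag{12}$$

Extend by zero and pass to a subsequence, so that $U_k\rightharpoonup U$ in $L^2$ and $V_k\rightharpoonup V$ in $L^2_{\rm loc}$. Both limits vanish for $y_3<0$. In $\mathbb R^3_+$ we have $DU=0$, so $U=\mathcal E\psi$ with $\|\psi\|_2\le K\|\phi\|_2$.

Let $\zeta\in C_c^\infty(\mathbb R^3)$ be real, and let $\Gamma_k$ be the form $\Gamma$ for $\Omega_k$. By (1), (3) and (12),
$$\Gamma_k(V_k,\zeta h)+\Gamma_k(U_k,\tau_k\zeta h^\sharp)=\big(n_kV_k,\ \zeta(h-n_kh^\sharp)\big)_{\partial\Omega_k}\to0.$$
Passing to the limit in the volume integrals on the left gives, with inner products in $L^2(\mathbb R^3_+)$,
$$(\mu U+h,\zeta h)-(V,c_\zeta h)-(U,D(\tau\zeta h^\sharp))=0.$$
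Take $\zeta=\zeta_0(\cdot/R)$ with $\zeta_0=1$ near $0$, and let $R\to\infty$. By (12) and the rapid decay of $h$,
$$\|\phi\|_2^2=(U,D(\tau h^\sharp)-\mu h).\tag{13}$$

**Step 4: the model operator.** Integration by parts in $y_3$ for fixed $\xi$ gives
$$(U,D(\tau h^\sharp))=\int\big\langle\hat U(\xi,0),\widehat{\tau h}(\xi,0)\big\rangle\,d\xi=(\psi,L\phi)_{L^2(\mathbb R^2)}.$$
Here, because $\langle\partial_\theta e,e\rangle=0$,
$$L=2\kappa|\xi|\quad\text{if }\tau=\kappa,\qquad\qquad L=2ic\,|\xi|^{1/2}\partial_{\xi_1}|\xi|^{1/2}\quad\text{if }\tau=cy_1 .$$
So (13) implies
$$\|\phi\|_2\le K\|(L-\mu)\phi\|_2\qquad\text{for all }\phi\in C_c^\infty(\{\xi_2>0\}).\tag{14}$$

If $\tau=\kappa$, then (14) fails for $\phi$ concentrated near the circle $|\xi|=\kappa\mu/2$.

If $\tau=cy_1$, substitute $\xi_1=\xi_2\sinh s$ and $\Phi(s,\xi_2)=|\xi|^{1/2}\phi(\xi)$. Since $d\xi_1=|\xi|\,ds$, this map is unitary onto $L^2(\mathbb R\times(0,\infty))$. It identifies the spaces of test functions and turns $L$ into $2ic\,\partial_s$. Now (14) fails for
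$$\Phi=e^{-i\mu s/(2c)}\Phi_0(s/N,\xi_2),$$
with a fixed test function $\Phi_0\ne0$ and $N$ large.

In both cases we have a contradiction. ∎

## 7. Proof of Theorem 2

Let $\Omega$ be a bounded smooth domain that coincides with $\{x_3>0\}$ near $0$. Choose $t\in C^{0,s}(\Sigma)$ with $|t|\le\frac12$ and
$$t=\operatorname{sgn}(x_1)|x_1|^s\quad\text{near }0.$$
Put $\vartheta=(1+t)/(1-t)$. Then $A=A_{t,1}$. All cutoffs $\chi$ below are real, smooth, and supported in a small ball around $0$.

**A singular solution.** Let $z=x_1+ix_3$ with $0\le\arg z\le\pi$, and let $e$ be a unit spinor with $\sigma_2e=-e$. Put
$$u_0=z^{-(1+s)/2}e,\qquad v_0=-i\,\overline{z^{(s-1)/2}}\,\sigma_3e.$$
Both functions are square integrable near $0$, since $s<1$. Using $\sigma_3e=i\sigma_1e$ and $n=i\sigma_3$, one checks that $Du_0=Dv_0=0$ for $x_3>0$, that $nv_0=tu_0$ on the flat boundary where $x_1\neq0$, and that
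$$\operatorname{Re}\langle\sigma v_0,u_0\rangle=\frac{(x_1,0,x_3)}{|z|^2}.$$
For $f=(u,v)=\chi(u_0,v_0)$, equation (4) and polar coordinates give
$$\operatorname{Im}(Hf,f)=-\int_\Omega\nabla(\chi^2)\cdot\frac{(x_1,0,x_3)}{|z|^2}=\pi\int\chi(0,x_2,0)^2\,dx_2.\tag{15}$$

**A decay estimate.** Let $Q_\varepsilon=\Omega\cap\{|z|<\varepsilon\}$. Suppose that $w\in X$ is supported near $0$, and that $|x_1|^{-\delta}\gamma w\in L^2$ for some $0\le\delta<\frac12$. We claim that
$$\|w\|_{L^2(Q_\varepsilon)}=O(\varepsilon^{1/2+\delta}).\tag{16}$$
We have $\int|E(x)|\,dx_2=C/|z|$. So (5) and Young's inequality in $x_2$ give
$$\|w(z,\cdot)\|_{L^2(dx_2)}\le C\int_{\mathbb R^2}\frac{F(\zeta)}{|z-\zeta|}\,d\zeta+C\int_{\mathbb R}\frac{|y|^\delta\phi(y)}{|z-y|}\,dy,$$
where $F$ and $\phi$ are nonnegative, compactly supported $L^2$ functions.

The first integral lies in $L^p_{\rm loc}$ for all $p<\infty$. Its $L^2$ norm on $\{|z|<\varepsilon\}$ is therefore $O(\varepsilon^{1-2/p})$ for all large $p$. In the second integral, the part $|y|>2\varepsilon$ is $O(\varepsilon^{\delta-1/2})$ on $\{|z|<\varepsilon\}$, by Cauchy–Schwarz. The square of the remaining part is at most
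$$C\varepsilon^{2\delta+1/2}\int_{|y|\le2\varepsilon}|z-y|^{-3/2}\phi(y)^2\,dy.$$
Integrating over $\{|z|<\varepsilon\}$ proves (16).

**The function $f$ belongs to $\operatorname{dom}A^*$.** Let $f'=(u',v')\in\operatorname{dom}A$. We must show that $(Hf,f')=(f,Hf')$. After multiplying by a cutoff equal to $1$ near $\operatorname{supp}\chi$, we may assume that $f'$ is supported near $0$.

Estimate (16) applies to $u'$ with $\delta=0$. Since $|v'|=|x_1|^s|u'|$ on $\Sigma$, it applies to $v'$ with any fixed $\delta$ such that $s/2<\delta<\min(s,\frac12)$.

Let $\eta_\varepsilon$ be a smooth cutoff equal to $0$ for $|z|\le\varepsilon/2$ and to $1$ for $|z|\ge\varepsilon$, with $|\nabla\eta_\varepsilon|\le C/\varepsilon$. Then $\eta_\varepsilon f\in\operatorname{dom}A$, so
$$(H(\eta_\varepsilon f),f')=(\eta_\varepsilon f,Hf').$$
The $L^2(Q_\varepsilon)$ norms of $u$ and $v$ are $O(\varepsilon^{(1-s)/2})$ and $O(\varepsilon^{(1+s)/2})$, respectively. So the terms containing $\nabla\eta_\varepsilon$ are bounded by
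$$C\varepsilon^{-1}\int_{Q_\varepsilon}(|v||u'|+|u||v'|)=O(\varepsilon^{s/2}+\varepsilon^{\delta-s/2}).$$
Letting $\varepsilon\to0$ gives $f\in\operatorname{dom}A^*$.

**Conclusion.** Take infinitely many cutoffs $\chi$ with disjoint supports, each nonzero somewhere on the $x_2$-axis. By (15), $\operatorname{Im}(A^*f,f)$ is positive definite on an infinite-dimensional space. By von Neumann's formula, one deficiency index is infinite. The antiunitary map $(u,v)\mapsto(\sigma_2\bar u,\sigma_2\bar v)$ commutes with $A$, so the two indices are equal. ∎

## 8. Proof of Theorem 4(ii)

We use finite propagation speed in the functional calculus, following the method of [CGT]. Put $\Omega_h=\{x\in\Omega:\operatorname{dist}(x,\Sigma)\le h\}$, so that $|\Omega_h|\le C(h+h^3)$.

**A dimension bound.** Let $\varrho\ge1$. Let $W\subset\operatorname{dom}A$ be a subspace whose elements vanish outside $\Omega_{2h}$ and satisfy $\|Af\|\le\varrho\|f\|$. By (7) and Lemma 6, there is a constant $C_0$ such that
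$$\int_{|\xi|\le C_0\varrho}|\mathcal F\tilde f|^2\ge\tfrac12\|f\|^2\qquad(f\in W).$$
Computing the Hilbert–Schmidt norm of $1_{\{|\xi|\le C_0\varrho\}}\mathcal F1_{\Omega_{2h}}$ gives
$$\dim W\le C(h+h^3)\varrho^3.\tag{17}$$

**Dyadic decomposition.** Taking adjoints if necessary, assume $\operatorname{Im}\lambda<0$. Then
$$(x-\lambda)^{-l}=c_l\int_0^\infty s^{l-1}e^{is(x-\lambda)}\,ds=\sum_{h\in2^{\mathbb Z}}F_h(x),$$
where $F_h$ comes from a smooth dyadic partition of unity, with $h/4\le s\le h$. Integration by parts gives, for some $c>0$ and all $N$,
$$|F_h(x)|\le C_Nw_h(1+h|x|)^{-N},\qquad w_h=h^le^{-ch}.\tag{18}$$

For $g\in C_c^\infty(\Omega\setminus\Omega_h)$ and $|s|\le h$, the free Dirac evolution of $g$ stays in $C_c^\infty(\Omega)$, because it propagates with speed at most $1$. It therefore equals both $e^{isA}g$ and $e^{isT}g$. Consequently
$$F_h(A)-F_h(T)=K_h(A)-K_h(T),\qquad K_h(A):=F_h(A)1_{\Omega_h}.$$
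For the same reason, $F_h(A)^*g$ vanishes on $\Omega_h$ when $g\in C_c^\infty(\Omega\setminus\Omega_{2h})$. So functions in the range of $K_h(A)$ vanish outside $\Omega_{2h}$.

**Singular values.** Let $0<\varepsilon\le1$, and suppose that $\|K_h(A)g\|\ge\varepsilon w_h\|g\|$ on some subspace. For $g$ in this subspace and $f=K_h(A)g$, estimate (18) gives $\|(hA)^Nf\|\le C_N\varepsilon^{-1}\|f\|$. The spectral theorem and Hölder's inequality then give
$$\|Af\|\le C_N\max(1,h^{-1})\,\varepsilon^{-1/N}\|f\|.$$
By (17), the subspace has dimension at most $C_N(h^{-2}+h^3)\varepsilon^{-3/N}$.

Since $N$ is arbitrary and $\|K_h(A)\|\le Cw_h$, the Schatten quasi-norms satisfy
$$\|K_h(A)\|_{\mathfrak S_p}^p\le C_p\,w_h^p\,(h^{-2}+h^3)\qquad\text{for every }p>0.$$
The same holds for $T$.

Take $p=1/l$. Since $p\le1$, the quantity $\|\cdot\|_{\mathfrak S_p}^p$ is subadditive. For $0<h_0\le1$ we obtain
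$$\Big\|\sum_{h>h_0}\big(F_h(A)-F_h(T)\big)\Big\|_{\mathfrak S_p}^p\le\frac C{h_0},\qquad\Big\|\sum_{h\le h_0}\big(F_h(A)-F_h(T)\big)\Big\|\le Ch_0^l.$$
Hence
$$s_k\big((A-\lambda)^{-l}-(T-\lambda)^{-l}\big)\le C(kh_0)^{-l}+Ch_0^l.$$
The choice $h_0=k^{-1/2}$ gives the asserted estimate.

For $l=1$, Weyl's theorem gives $\operatorname{spec}_{\rm ess}A=\operatorname{spec}_{\rm ess}T$. This set equals $I_\Omega$ by Section 6, where the upper bound and the inclusion of $I_\Omega$ used only Lipschitz regularity. For $l=3$ the difference is trace class, so the wave operators exist and are complete by [Y, Ch. 0, Thm. 8.2]. ∎

## References

[ABLO] P. Antunes, R. Benguria, V. Lotoreichik, T. Ourmières-Bonafos, *A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities*, Comm. Math. Phys. 386 (2021).

[BBHP] J. Behrndt, B. Benhellal, M. Holzmann, K. Pankrashkin, *Essential spectrum of singularly perturbed Dirac operators on bounded domains*, arXiv:2611.17994.

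[Be] B. Benhellal, *Spectral analysis of Dirac operators with delta interactions supported on the boundaries of rough domains*, arXiv:2104.09956.

[BHM] J. Behrndt, M. Holzmann, A. Mas, *Self-adjoint Dirac operators on domains in $\mathbb R^3$*, Ann. Henri Poincaré 21 (2020); arXiv:1910.11711.

[BHSS] J. Behrndt, M. Holzmann, C. Stelzer-Landauer, G. Stenzel, *Boundary triples and Weyl functions for Dirac operators with singular interactions*, Rev. Math. Phys. 36 (2024).

[BKMP] B. Benhellal, N. Körner, D. Machado, K. Pankrashkin, *MIT bag model and infinite mass limit in non-smooth domains*, arXiv:2609.08791.

[BP] B. Benhellal, K. Pankrashkin, *Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions*, arXiv:2211.10264.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

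[CMM] R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982).

[Da] B. Dahlberg, *On the Poisson integral for Lipschitz and $C^1$-domains*, Studia Math. 66 (1979).

[DP] J. Duran, K. Pankrashkin, *Congruence of Dirac operators with applications to generalized MIT bag models*, arXiv:2607.26675.

[GUV] N. Große, A. Uribe, H. Van Den Bosch, *Local boundary conditions for Dirac-type operators*, arXiv:2412.17396.

[H] M. Holzmann, *A note on the three dimensional Dirac operator with zigzag type boundary conditions*, Complex Anal. Oper. Theory 15 (2021).

[KLS] C. Kenig, F. Lin, Z. Shen, *Homogenization of Green and Neumann functions*, arXiv:1201.1440.

[LP] P. Lax, R. Phillips, *Local boundary conditions for dissipative symmetric linear differential operators*, Comm. Pure Appl. Math. 13 (1960).

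[P] K. Pankrashkin, *MIT bag in non-smooth convex domains*, arXiv:2509.20958.

[R] J. Rauch, *Symmetric positive systems with boundary characteristic of constant multiplicity*, Trans. Amer. Math. Soc. 291 (1985).

[S] Z. Shen, *Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains*, arXiv:1308.6226.

[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984).

[Y] D. Yafaev, *Mathematical Scattering Theory: Analytic Theory*, Amer. Math. Soc., 2010.
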